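# A short proof of the Kim–Kwon theorems on critical drifts, including the planar Neumann problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Kwon solved the Dirichlet and Neumann problems for $-\Delta u+\operatorname{div}(ub)$ and its adjoint in Bessel potential spaces on Lipschitz domains, for arbitrary $b\in L^n$. We reprove their four main theorems in the full range of exponents. One truncation estimate and one compactness argument treat both boundary conditions and all dimensions together. No existence or uniqueness theorem for an equation with drift is quoted. The proof also settles the Neumann problem for $n=2$, which they left open.

## 1. Statements

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain, and let $b\in L^n(\Omega)^n$. Functions are real-valued. Put
$$\mathcal Lu=-\Delta u+\operatorname{div}(ub),\qquad \mathcal L^*v=-\Delta v-b\cdot\nabla v,$$
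understood as distributions in $\Omega$.

We use the function spaces of [KK]. For $s\ge0$ and $1<p<\infty$, $L^p_s$ is the Bessel potential space on $\Omega$, and $L^p_{s,0}$ consists of the elements of $L^p_s(\mathbb R^n)$ supported in $\overline\Omega$. For $0<s<1$, $B^p_s$ is the Besov space on $\partial\Omega$. Spaces of negative order are duals:
$$L^p_{-s}=(L^{p'}_{s,0})^*,\qquad L^p_{-s,0}=(L^{p'}_s)^*,\qquad B^p_{-s}=(B^{p'}_s)^*.$$

Let $\varepsilon\in(0,1]$ be the constant of $\Omega$ in the classical result (P) of Section 3. Let $\mathscr A$ be the set of $(\alpha,p)$ with $1<p<\infty$, $0<\alpha-1/p<1$, and
$$-1-\varepsilon<\alpha-\frac3p<\varepsilon\quad(n\ge3),\qquad \Big|\alpha-\frac2p\Big|<\frac{1+\varepsilon}2\quad(n=2).$$
Put
$$\mathscr R=\Big\{(\alpha,p)\in\mathscr A:\ \alpha\le1,\quad 0<\frac1p-\frac\alpha n<1-\frac1n\Big\}.$$
This is exactly the set $\mathscr A\cap\mathscr B$ of [KK]. For $(\alpha,p)\in\mathscr R$, the form
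$$Q(u,\varphi)=\langle\nabla u,\nabla\varphi\rangle-\int_\Omega u\,b\cdot\nabla\varphi$$
is bounded on $L^p_\alpha\times L^{p'}_{2-\alpha}$, as we check in Section 4.

In the following theorems, $n\ge2$ and $(\alpha,p)\in\mathscr R$. Each uniquely determined solution has norm at most $C$ times the sum of the norms of its data, where $C$ depends only on $\Omega$, $b$ and the exponents.

**Theorem A (Dirichlet problems).**

1. For $f\in L^p_{\alpha-2}$ and $u_D\in B^p_{\alpha-1/p}$, there is a unique $u\in L^p_\alpha$ with $\mathcal Lu=f$ and $\operatorname{Tr}u=u_D$.
2. For $g\in L^{p'}_{-\alpha}$ and $v_D\in B^{p'}_{1+1/p-\alpha}$, there is a unique $v\in L^{p'}_{2-\alpha}$ with $\mathcal L^*v=g$ and $\operatorname{Tr}v=v_D$.

**Theorem B (Neumann problems).**

1. The space $\{u\in L^p_\alpha:Q(u,\cdot)=0\}$ is spanned by a function $\hat u$ that is positive a.e. Moreover, $\hat u\in L^q_\beta$ for every $(\beta,q)\in\mathscr R$.

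2. Let $f\in L^p_{\alpha-2,0}$ and $u_N\in B^p_{\alpha-1-1/p}$ satisfy $\langle f,1\rangle+\langle u_N,1\rangle=0$. There is a unique $u\in L^p_\alpha$ with $\int u=0$ and
$$Q(u,\varphi)=\langle f,\varphi\rangle+\langle u_N,\operatorname{Tr}\varphi\rangle\qquad(\varphi\in L^{p'}_{2-\alpha}).\tag{1}$$

3. Let $g\in L^{p'}_{-\alpha,0}$ and $v_N\in B^{p'}_{1/p-\alpha}$ satisfy $\langle g,\hat u\rangle+\langle v_N,\operatorname{Tr}\hat u\rangle=0$. There is a unique $v\in L^{p'}_{2-\alpha}$ with $\int v\hat u=0$ and
$$Q(\psi,v)=\langle g,\psi\rangle+\langle v_N,\operatorname{Tr}\psi\rangle\qquad(\psi\in L^p_\alpha).\tag{2}$$

4. Suppose $\alpha\le\beta$, $\ 0<\frac1q<\beta-1\le1$, and $\frac1q-\frac\beta n\le\frac1p-\frac\alpha n$. Then part 2 applies to $f\in L^q_{\beta-2}$, and (1) is equivalent to
$$\mathcal Lu=f,\qquad\gamma_\nu(\nabla u-ub)=u_N.$$

5. Suppose $\beta\le\alpha$, $\ 0\le\beta<\frac1q<1$, and $\frac1q-\frac\beta n=\frac1p-\frac\alpha n$. Then part 3 applies to $g\in L^{q'}_{-\beta}$, and (2) is equivalent to
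$$\mathcal L^*v=g,\qquad\gamma_\nu(\nabla v)=v_N.$$

Here $\gamma_\nu$ is the normal trace, defined by Green's formula (5) below.

For the last theorem, let $\mathcal H$ be the space of harmonic functions in $L^2_{1/2}$. When $q=\infty$, read $L^q_{1/q}$ as $L^\infty$.

**Theorem C ($L^2$ boundary data).** The sum
$$D^p_\alpha=\mathcal H\oplus\big(L^{2n/(n+1)}_{1,0}+L^p_{\alpha,0}\big)$$
is direct. For $f\in L^p_{\alpha-2}$ and $u_D\in L^2(\partial\Omega)$, there is a unique $u\in D^p_\alpha$ such that $\mathcal Lu=f$ and the $\mathcal H$-component of $u$ tends to $u_D$ nontangentially a.e. If $u_D\in L^q(\partial\Omega)$ with $2\le q\le\infty$, then $u\in L^q_{1/q}+L^p_\alpha$.

## 2. Previous work and what is new

Theorems A and C are Theorems 3.1 and 3.4 of Kim and Kwon [KK]. For $n\ge3$, Theorem B consists of their Theorems 3.5 and 3.6. They treat the drift as a compact perturbation of the Laplacian. The main difficulty is then uniqueness, for which they use:

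- the $H^1$ uniqueness theorem of Trudinger [T] and Droniou [Dr] when $n\ge3$;
- Kwon's theorem [Kw] when $n=2$, which rests on Krylov's extension of the Aleksandrov maximum principle;
- the Neumann kernel theorems of Droniou–Vázquez [DV] and Kang–Kim [KaK], and the resolvent theorem of Mitrea–Taylor [MT];
- an iteration through $\mathscr R$ that raises the regularity of kernel elements;
- approximating domains and layer potentials, for Theorem C.

Lee [L] recently gave an elementary proof of the planar Dirichlet maximum principle. Substituting it for the second item gives the simplest earlier proof I know. The other four items remain in that proof.

**The proof below needs none of these five items, nor [L].** It also proves Theorem B for $n=2$. That case is stated as open in the remark after [KK, Theorem 3.6], and I know of no earlier solution.

The idea is to prove surjectivity rather than injectivity. An arbitrary kernel element is not known to lie in $H^1$, so one cannot test the equation with its truncations. A failure of surjectivity, however, produces a particular kernel element $w$ that is a limit of $H^1$ solutions with smooth drifts. Truncating those solutions shows that $\operatorname{sgn}w\in H^1$, so $w$ has constant sign. This one fact gives Dirichlet solvability, Neumann solvability and the positivity of $\hat u$.

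The truncation test function is classical; see Boccardo–Gallouët–Murat [BGM] and Boccardo [B]. Casado-Díaz [C, proof of Theorem 3.1] uses it for varying drifts, with the same order of limits as here. The use of constant sign to control a Neumann kernel comes from [DV]. The compact perturbation framework, the normal trace and the splitting in Theorem C follow [KK], and we prove what we need of them.

## 3. Quoted results

We use the Fredholm alternative, the chain rule in $H^1$, and interior smoothness for elliptic equations with smooth coefficients and data. We also use the following standard facts about function spaces; see [JK, §§2–3] and [FMM, §9].

**(F1)** If $0\le t\le s$ and $\frac1p-\frac sn\le\frac1q-\frac tn$, with $1<p,q<\infty$, then $L^p_s\hookrightarrow L^q_t$ and $L^p_{s,0}\hookrightarrow L^q_{t,0}$. For $s>0$, the embedding $L^p_s\hookrightarrow L^p$ is compact and $\nabla:L^p_s\to (L^p_{s-1})^n$ is bounded.

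**(F2)** These spaces are reflexive. The space $C^\infty(\overline\Omega)$ is dense in $L^p_s$, and $C_c^\infty(\Omega)$ is dense in $L^p_{s,0}$. For $0\le s<1/p$ we have $L^p_s=L^p_{s,0}$.

**(F3)** For $0<s-1/p<1$, the trace $\operatorname{Tr}:L^p_s\to B^p_{s-1/p}$ is bounded, has kernel $L^p_{s,0}$, and has a bounded right inverse.

By (F1) and (F2), $\int\nabla u\cdot\nabla\varphi$ extends from smooth functions to a bounded form $\langle\nabla u,\nabla\varphi\rangle$ on $L^p_\alpha\times L^{p'}_{2-\alpha}$ whenever $0<\alpha-1/p<1$.

Finally, we quote two results on the Laplacian. They are the only deep inputs. Both are also inputs to [KK], where they are recorded as Theorems 2.6–2.8 and 2.10.

**(P)** (Jerison–Kenig [JK] for Dirichlet; Fabes–Mendez–Mitrea [FMM] and, for $n=2$, D. Mitrea [M] for Neumann.) There is $\varepsilon=\varepsilon(\Omega)\in(0,1]$ such that the following hold for all $(\alpha,p)\in\mathscr A$.

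- The map $-\Delta:L^p_{\alpha,0}\to L^p_{\alpha-2}$ is an isomorphism.
- Every $\ell\in(L^{p'}_{2-\alpha})^*$ with $\ell(1)=0$ equals $\langle\nabla u,\nabla\,\cdot\,\rangle$ for some $u\in L^p_\alpha$, unique up to a constant.

**(H)** (Dahlberg; see [JK, Theorems 5.3 and 5.15, Corollary 5.5].) Each $u_D\in L^2(\partial\Omega)$ is the a.e. nontangential limit of exactly one $h\in\mathcal H$. For $2\le q\le\infty$, we have $\|h\|_{L^q_{1/q}}\le C\|u_D\|_{L^q(\partial\Omega)}$.

## 4. Set-up

For $a=(\alpha,p)$, write $a^*=(2-\alpha,p')$. The set $\mathscr A$ contains $(1,2)$ and is invariant under $a\mapsto a^*$. We treat the two boundary conditions together, using this notation for $a\in\mathscr A$.

| | Dirichlet | Neumann |
|---|---|---|
| $E_a$ | $L^p_{\alpha,0}$ | $L^p_\alpha$ |
| $X_a$ | $E_a$ | $\{u\in E_a:\int u=0\}$ |
| $Z_a$ | $(E_{a^*})^*$ | $\{\ell\in(E_{a^*})^*:\ell(1)=0\}$ |
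| $\mathcal D$ | $C_c^\infty(\Omega)$ | $\{f\in C_c^\infty(\Omega):\int f=0\}$ |
| $V=E_{(1,2)}$ | $H^1_0(\Omega)$ | $H^1(\Omega)$ |

In both cases, (P) says that $L_0u=\langle\nabla u,\nabla\,\cdot\,\rangle$ defines an isomorphism $X_a\to Z_a$.

The space $\mathcal D$ is dense in $Z_a$. Indeed, by reflexivity, a functional on $Z_a$ is given by some $\varphi\in E_{a^*}$. If it annihilates $\mathcal D$, then $\varphi$ is zero (Dirichlet) or constant (Neumann), so it annihilates $Z_a$.

**The drift term.** For $a\in\mathscr R$, define $r=r(a)$ and $s$, both in $(1,\infty)$, by
$$\frac1r=\frac1p-\frac\alpha n,\qquad\frac1s=1-\frac1n-\frac1r=\frac1{p'}-\frac{1-\alpha}n.$$
By (F1), $L^p_\alpha\hookrightarrow L^r$ and $L^{p'}_{1-\alpha}\hookrightarrow L^s$. Hölder's inequality gives
$$\Big|\int u\,b\cdot\nabla\varphi\Big|\le C\|b\|_n\|u\|_r\|\varphi\|_{L^{p'}_{2-\alpha}}.\tag{3}$$
Thus $Q$ is bounded, and $\langle K_bu,\varphi\rangle=\int u\,b\cdot\nabla\varphi$ defines a bounded operator $K_b:L^r\to Z_a$. Put
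$$L_b=L_0-K_b:E_a\to Z_a,\qquad\text{so that}\quad\langle L_bu,\varphi\rangle=Q(u,\varphi).$$

Fix $b_j\in C_c^\infty(\Omega)^n$ with $b_j\to b$ in $L^n$, and hence in $L^2$. Each $K_{b_j}$ is bounded from $L^p$ to $Z_a$, so it is compact on $E_a$. By (3), $K_{b_j}\to K_b$ in operator norm. Hence $K_b:E_a\to Z_a$ is compact.

**Changing exponents.** For $c=(\gamma,q)$ and $a=(\alpha,p)$ in $\mathscr A$, write $c\preceq a$ if $\gamma\le\alpha$ and $q\le p$. In that case $E_a\subset E_c$ and $E_{c^*}\subset E_{a^*}$. By density of smooth functions, the two meanings of $\langle\nabla u,\nabla\varphi\rangle$ agree on $E_a\times E_{c^*}$. So a weak solution at exponent $a$ is also a weak solution at exponent $c$.

**Lemma 1.** *Let $S$ be $\mathscr A$, $\mathscr R$ or $\mathscr R^*=\{a^*:a\in\mathscr R\}$. Suppose a problem has exactly one solution $u_a$ at each $a\in S$, and a solution at $a$ is a solution at $c$ whenever $c\preceq a$ in $S$. Then $u_a$ is independent of $a$.*

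*Proof.* In the coordinates $(\alpha,1/p)$, the set $S$ is an open convex set, possibly intersected with $\{\alpha\le1\}$ or $\{\alpha\ge1\}$. So each point has a neighbourhood in $S$ that is a rectangle with sides parallel to the axes. Any two points $a,a'$ of this rectangle have a common lower bound $c$ in it, and uniqueness gives $u_a=u_c=u_{a'}$. Thus $a\mapsto u_a$ is locally constant on a connected set. ∎

## 5. The main argument

Fix $a\in\mathscr R$ and either boundary condition. We use the convention $\operatorname{sgn}0=0$.

**Lemma 2 (constant sign).** *Suppose $w_j\to w$ in $E_a$ and $L_{b_j}w_j=f_j$, where $f_j\in\mathcal D$ and $\|f_j\|_1\to0$. Then $\operatorname{sgn}w$ is a.e. constant. In the Dirichlet case, $w=0$.*

*Proof.* We first show that $w_j\in V$. By interior regularity, $w_j$ is smooth in $\Omega$. Since $b_j$ has compact support,
$$L_0w_j=f_j-\operatorname{div}(w_jb_j)\in\mathcal D.$$
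By (P) and Lemma 1, the solution of this Poisson problem at exponent $a$ equals its solution at exponent $(1,2)$, up to a constant in the Neumann case. Hence $w_j\in V$, and
$$\int\nabla w_j\cdot\nabla\varphi=\int w_j\,b_j\cdot\nabla\varphi+\int f_j\varphi\qquad(\varphi\in V).$$

For $\delta>0$, let $S_\delta(t)=\max\{-1,\min\{t/\delta,1\}\}$, and take $\varphi=S_\delta(w_j)\in V$. Then $|\varphi|\le1$ and $\nabla\varphi=\delta^{-1}1_{\{|w_j|<\delta\}}\nabla w_j$. Therefore
$$\delta\|\nabla\varphi\|_2^2\le\delta\|b_j\|_2\|\nabla\varphi\|_2+\|f_j\|_1,$$
and so
$$\|\nabla S_\delta(w_j)\|_2^2\le\|b_j\|_2^2+\frac2\delta\|f_j\|_1.\tag{4}$$

Let $j\to\infty$ with $\delta$ fixed. The functions $S_\delta(w_j)$ are bounded in $V$ and converge to $S_\delta(w)$ in $L^1$. By weak compactness,
$$S_\delta(w)\in V,\qquad\|\nabla S_\delta(w)\|_2\le\|b\|_2.$$
Now let $\delta\to0$. The same reasoning gives $\operatorname{sgn}w\in V$.

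The gradient of an $H^1$ function vanishes a.e. on each level set, and $\operatorname{sgn}w$ takes at most three values. So its gradient is zero, and it is constant because $\Omega$ is connected. The only constant in $H^1_0$ is zero. ∎

**Proposition 3.** *The operator $L_b:X_a\to Z_a$ is an isomorphism.*

*Proof.* The operators $L_b$ and $L_{b_j}$ are compact perturbations of the isomorphism $L_0$. So each has closed range, and each is injective if and only if it is surjective.

Suppose $L_b$ is not surjective. Since $\mathcal D$ is dense, some $f\in\mathcal D$ lies outside its range. For each $j$ there are $w_j\in X_a$ and $t_j\in\mathbb R$ with
$$\|w_j\|_{X_a}=1,\qquad L_{b_j}w_j=t_jf.$$
Indeed, if $L_{b_j}$ is surjective, normalize a preimage of $f$. Otherwise take a unit vector in its kernel and $t_j=0$.

The $t_j$ are bounded, because $f\ne0$ and the $L_{b_j}$ are uniformly bounded. In the identity
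$$L_0w_j=t_jf+K_bw_j+(K_{b_j}-K_b)w_j,$$
the operator $K_b$ is compact and the last term tends to zero. So along a subsequence, $t_j\to t$ and $w_j\to w$ in $X_a$. Then $\|w\|_{X_a}=1$ and $L_bw=tf$. Since $f$ is outside the range, $t=0$.

Lemma 2 now applies along this subsequence, with $f_j=t_jf$. In the Dirichlet case it gives $w=0$. In the Neumann case $w$ has constant sign and mean zero, so again $w=0$. This contradicts $\|w\|_{X_a}=1$. ∎

Below, $L_b^{-1}$ denotes the inverse $Z_a\to X_a$. All the norm estimates follow from its boundedness and the constructions given.

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** By (F3) and the boundedness of $Q$, we may subtract an extension of the boundary datum and assume that this datum is zero. Part 1 is then the Dirichlet case of Proposition 3. The adjoint of that isomorphism is $\mathcal L^*:L^{p'}_{2-\alpha,0}\to L^{p'}_{-\alpha}$, which gives part 2. ∎

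**Proof of Theorem B.** We use the Neumann spaces.

*Part 1.* Put
$$\hat u=1+L_b^{-1}K_b1,\qquad\hat u_j=1+L_{b_j}^{-1}K_{b_j}1.$$
These functions have mean one, and $L_b\hat u=0=L_{b_j}\hat u_j$. Operator inversion is continuous, so $\hat u_j\to\hat u$ in $E_a$. By Lemma 2 with $f_j=0$, the function $\hat u$ has constant sign. Hence $\hat u>0$ a.e.

We have $E_a=X_a\oplus\mathbb R\hat u$, and $L_b$ is injective on $X_a$. So $\hat u$ spans the kernel and is its only element of mean one. By Lemma 1, $\hat u$ is independent of $a\in\mathscr R$.

*Part 2.* The right side of (1) is an element of $Z_a$, so this is Proposition 3.

*Part 3.* The adjoint of $L_b:X_a\to Z_a$ is an isomorphism $E_{a^*}/\mathbb R\to (X_a)^*$. So there is $v\in E_{a^*}$, unique up to a constant, that satisfies (2) for all $\psi\in X_a$. Both sides of (2) vanish at $\psi=\hat u$, so (2) holds on all of $E_a$. Since $\int\hat u>0$, the condition $\int v\hat u=0$ fixes the constant.

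*Parts 4 and 5.* We first recall the definition of $\gamma_\nu$. Let $W$ be either of the test spaces $L^{p'}_{2-\alpha}$ and $L^p_\alpha$. Let $F$ be a vector field with components in $L^p_{\alpha-1}$ or $L^{p'}_{1-\alpha}$, respectively. Suppose $\operatorname{div}F\in Y^*$, where $W\hookrightarrow Y=L^m_t=L^m_{t,0}$ and $0\le t<1/m$. Then one sets
$$\langle\gamma_\nu F,\operatorname{Tr}\varphi\rangle=\langle F,\nabla\varphi\rangle+\langle\operatorname{div}F,\varphi\rangle\qquad(\varphi\in W).\tag{5}$$
The right side is bounded on $W$ and vanishes on $C_c^\infty(\Omega)$. By (F2) and (F3), it therefore defines a bounded functional on the trace space.

For $G\in Y^*$ and a boundary functional $\eta$, consider the identity
$$\langle F,\nabla\varphi\rangle=\langle G,\varphi\rangle+\langle\eta,\operatorname{Tr}\varphi\rangle\qquad(\varphi\in W).\tag{6}$$
It is equivalent to the pair of equations $-\operatorname{div}F=G$ and $\gamma_\nu F=\eta$. Indeed, testing with $C_c^\infty(\Omega)$ gives the first equation. Given the first, (5) shows that (6) is the second.

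In part 4, the hypotheses give
$$W=L^{p'}_{2-\alpha}\hookrightarrow Y=L^{q'}_{2-\beta}=L^{q'}_{2-\beta,0},$$
so $f\in Y^*$ acts on $W$. The components of $ub$ lie in $L^{s'}\hookrightarrow L^p_{\alpha-1}$. Thus (1) is (6) with $F=\nabla u-ub$, $G=f$ and $\eta=u_N$.

In part 5, the hypotheses give
$$W=L^p_\alpha\hookrightarrow Y=L^q_\beta=L^q_{\beta,0}\hookrightarrow L^r,$$
so $g\in Y^*$ acts on $W$. Also $b\cdot\nabla v\in L^{r'}\hookrightarrow Y^*$. Thus (2) is (6) with $F=\nabla v$, $G=g+b\cdot\nabla v$ and $\eta=v_N$. ∎

## 7. Proof of Theorem C

We use the Dirichlet spaces.

**Lemma 4.** *Let $a,c\in\mathscr R$, $u\in X_a$ and $\tilde u\in X_c$. If $\mathcal Lu=\mathcal L\tilde u$ as distributions, then $u=\tilde u$.*

*Proof.* Let $g\in C_c^\infty(\Omega)$. By Theorem A(2) and Lemma 1 on $\mathscr R^*$, a single function $v\in X_{a^*}\cap X_{c^*}$ solves $\mathcal L^*v=g$.

There are $v_k\in C_c^\infty(\Omega)$ converging to $v$ in both spaces. To construct them, split $v$ by a smooth partition of unity, translate each boundary piece slightly into $\Omega$ along the axis of its Lipschitz chart, and mollify. Translations and mollifications converge in every $L^m_t(\mathbb R^n)$ with $1<m<\infty$, so one sequence serves for both norms. Then
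$$\int ug=Q(u,v)=\lim_k\langle\mathcal Lu,v_k\rangle=\lim_k\langle\mathcal L\tilde u,v_k\rangle=Q(\tilde u,v)=\int\tilde ug.$$
Since $g$ is arbitrary, $u=\tilde u$. ∎

Now let $a=(\alpha,p)$ and $c=(1,p_0)$, where $p_0=2n/(n+1)$. Then $r(c)=2n/(n-1)$. We have $1-3/p_0\in[-1,0)$ for $n\ge3$, and $1-2/p_0=-\frac12$ for $n=2$. Hence $c\in\mathscr R$.

*Directness and uniqueness.* By Lemma 4, $\mathcal L$ is injective on $X_c+X_a$. The case $b=0$ of this statement gives $\mathcal H\cap(X_c+X_a)=\{0\}$. If $u\in D^p_\alpha$ solves the problem with zero data, then its $\mathcal H$-component vanishes by (H). So $u\in X_c+X_a$, and hence $u=0$.

*Existence.* Let $h\in\mathcal H$ be given by (H). By (F1), $h\in L^{r(c)}$, so $K_bh\in Z_c$. Put
$$u_1=L_b^{-1}K_bh\in X_c,\qquad u_2=L_b^{-1}f\in X_a,\qquad u=h+u_1+u_2.$$
Since $\mathcal Lh=-K_bh$ as distributions, $\mathcal Lu=f$. The norm estimate follows from (H), (3) and Proposition 3.

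*Regularity.* If $d\in\mathscr R$ and $h\in L^{r(d)}$, then $L_b\tilde u=K_bh$ has a solution $\tilde u\in X_d$. Lemma 4 gives $u_1=\tilde u\in X_d$. For $q=\infty$, the function $h$ is bounded and we take $d=a$.

For $2\le q<\infty$, take $d=(\gamma,m)$ with
$$\gamma=\frac1q+\delta,\qquad\frac1m=\frac1q+\frac\delta n,\qquad\delta>0.$$
Then $\gamma-1/m=\delta(1-1/n)$ and $1/r(d)=(n-1)/(nq)$. As $\delta\to0$,
$$\gamma-\frac3m\to-\frac2q\in[-1,0),\qquad\gamma-\frac2m\to-\frac1q\in[-\tfrac12,0).$$
So $d\in\mathscr R$ for small $\delta$. By (F1), $X_d\hookrightarrow L^q_{1/q}\hookrightarrow L^{r(d)}$, and $h\in L^q_{1/q}$ by (H). Hence $h+u_1\in L^q_{1/q}$, while $u_2\in L^p_\alpha$. ∎
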